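\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Fractional charges on the BKT line]{A short proof of the fractional
charge asymptotics of the two dimensional Coulomb gas on the BKT line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Falco determined how the correlation of two fractional charges decays on the
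Berezinskii--Kosterlitz--Thouless line of the dilute lattice Coulomb gas: it
is a power of the distance times a power of its logarithm. We give a short,
self-contained proof. The renormalization step is a single formula in which
only constants are extracted, and its second order coefficients are read off
from Gaussian covariances on a torus. The threshold on the activity turns out
to be independent of the charge, and the infinite volume limit exists along
all square tori.
\end{abstract}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The two dimensional Coulomb gas is a neutral system of unit charges of both
signs with a logarithmic pair potential. Berezinskii \cite{Be} and Kosterlitz
and Thouless \cite{KT} predicted that the charges bind into dipoles when the
temperature is lowered. Kosterlitz \cite{Ko} described the transition by the
equations
\begin{equation}\label{ode}
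\dot s=-8\pi^2e^{8\pi c_E}z^2,\qquad \dot z=-2sz ,
\end{equation}
where $z$ is the activity, $s=1-8\pi/\beta$, the constant $c_E$ depends on the
lattice, and time is the logarithm of the length scale. The BKT line is the
separatrix of \eqref{ode}. On it the couplings decay only like the inverse of
time, and this produces logarithmic factors in the correlations.

Fr\"ohlich and Spencer \cite{FS} proved power law bounds for fractional charge
correlations at low temperature. Marchetti and Klein \cite{MK} extended them to
every $\beta>8\pi$ at small activity. Dimock and Hurd \cite{DH} treated that
region with the renormalization group (RG) of Brydges and Yau \cite{BY}. Falco
constructed the BKT line in \cite{Fa12}, and on that basis obtained the exact
asymptotics of the fractional charge correlation in \cite{Fa13}. Later work
includes the discrete Gaussian model at high temperature \cite{BPR,Pa}, the
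ultraviolet problem at $8\pi$ \cite{Bh}, and the magnetic correlations of the
critical XY model \cite{OA1,OA2}. We know of no second proof of the theorem of
\cite{Fa13}.

The purpose of this paper is to give one. No result of \cite{Fa12}, of
\cite{Fa13}, or of any other RG paper is assumed. Apart from standard Gaussian
and complex analysis, the only input is the expansion \eqref{V} of the lattice
potential. Four things make the proof short.
\begin{enumerate}[a.]
\item The whole interaction is stored in one polymer activity, and small
polymers are sent to single blocks. The RG step is then formula \eqref{Psi}.
One estimate bounds all its nonlinear terms, and power counting is needed only
on a single block.
\item The second order part of the step is never written down. We only need
the logarithmic divergences of bare perturbation theory, up to bounded errors.
No scaling limit of the covariances is taken.
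\item Each probe is treated as a scalar flow with a contracting remainder. The
competition of the charges $\eta$ and $\eta-1$ near $\eta=\frac12$ is settled by
a correlation inequality.
\item The long distance behavior is found by comparison with the same flow at
zero coupling, whose outcome is known in advance.
\end{enumerate}

Many of the tools are borrowed. Polymer norms, the gain from large polymers and
the integration by parts in Lemma \ref{reg} follow \cite{BY,Br}. The charge
decomposition and the complex translation come from \cite{DH}, and their use at
$8\pi$ from \cite{Fa12}. Small polymers are sent to single blocks in
\cite{ABKM}. Decompositions by polynomials of the Laplacian are due to
Bauerschmidt \cite{Ba}. The framework closest to ours is the one summarized in
\cite[Section 2]{OA2}. It has a pure polymer gas with scalar extraction,
insertions obtained by differentiating the map, powers of the Fej\'er kernel,
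oversized blocks at the ends of a box, and coordinates conserved by the linear
flow. Torus observables are also used in \cite{OA1,OA2} to test running
couplings. Lemma \ref{RSD} is the sine-Gordon form of an inequality of Regev and
Stephens-Davidowitz \cite{RS}, proved by Ginibre's duplication \cite{Gi}.

\section{Definitions and Results}

Let $\Lambda=(\Z/N\Z)^2$ and $\lambda(k)=\sum_{i=1,2}2(1-\cos k_i)$. The Coulomb
potential on $\Lambda$ is
\[
W_\Lambda(x)=N^{-2}\sum_{k\neq0}\frac{e^{ikx}-1}{\lambda(k)},
\]
with $k$ in the dual torus. Its limit $V(x)$ as $N\to\infty$ satisfies
\cite{St}
\begin{equation}\label{V}
V(x)=-\frac1{2\pi}\ln|x|+c_E+O(|x|^{-2}),\qquad
c_E=-\frac{2\gamma_E+\ln 8}{4\pi},
\end{equation}
where $|x|$ is the Euclidean norm and $\gamma_E$ is Euler's constant. Charges
$\sigma_a$ at sites $x_a$ have energy
$\mathcal H=\sum_{a<b}\sigma_a\sigma_bW_\Lambda(x_a-x_b)$. Set
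\[
Z^\eta_\Lambda(x-y)=\sum_{n\ge0}\frac{z^n}{n!}
\sum_{x_1,\dots,x_n\in\Lambda}\
\sum_{\substack{\sigma_1,\dots,\sigma_n=\pm1\\ \sigma_1+\dots+\sigma_n=0}}
e^{-\beta\mathcal H},
\]
where $\mathcal H$ is the energy of the $n$ particles together with a probe of
charge $\eta$ at $x$ and a probe of charge $-\eta$ at $y$. The fractional charge
correlation is
\begin{equation}\label{lim}
\rho_\eta(x)=\lim_{N\to\infty}\rho_{\eta,\Lambda}(x),\qquad
\rho_{\eta,\Lambda}=Z^\eta_\Lambda/Z^0_\Lambda .
\end{equation}

\begin{theorem}\label{main}
There are $z_{\max}>0$ and a function $\beta_{\rm BKT}(z)>8\pi$ on
$(0,z_{\max}]$ with the following property. Let $0<z\le z_{\max}$,
$\beta=\beta_{\rm BKT}(z)$ and $\eta\in(0,1)$, and put
$\eta_*=\min\{\eta,1-\eta\}$ and $f=4\pi e^{4\pi c_E}z$. Then the limit
\eqref{lim} exists, and for a number $\cA_\eta(z)>0$, as $|x|\to\infty$:
\begin{enumerate}[a.]
\item if $\eta\ne\frac12$,
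\[
\rho_\eta(x)=\frac{\cA_\eta(z)\,e^{8\pi\eta_*^2c_E}}
{|x|^{4\eta_*^2}(1+f\ln|x|)^{2\eta_*^2}}\,(1+o(1));
\]
\item if $\eta=\frac12$,
\[
\rho_{\frac12}(x)=\frac{\cA_{1/2}(z)\,e^{2\pi c_E}}{2|x|}
(1+f\ln|x|)^{\frac12}\,(1+o(1)).
\]
\end{enumerate}
As $z\to0$, one has $\cA_\eta(z)=1+O(\sqrt z)$ if $\eta\le\frac12$, and
\[
\cA_\eta(z)=z^2S(\eta)^2\big(1+O(\sqrt z)\big),\qquad
S(\eta):=\sum_{y\in\Z^2}e^{8\pi\eta V(y)},\qquad\text{if }\eta>\tfrac12 .
\]
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}[a.]
\item This contains \cite[Theorem 2.1]{Fa13}. For $\eta\neq\frac12$ that theorem
writes $\rho_\eta=\rho^{(a)}+\rho^{(b)}$, where
\begin{align*}
\rho^{(a)}&=(e^{8\pi\eta^2c_E}+f_a)\,|x|^{-4\eta^2}
(1+f\ln|x|)^{-2\eta^2}(1+o(1)),\\
\rho^{(b)}&=f_b\,|x|^{-4(1-\eta)^2}(1+f\ln|x|)^{-2(1-\eta)^2}(1+o(1)),
\end{align*}
with $f_a\to0$ and $f_b/z^2\to c(\eta)^2>0$ as $z\to0$. The smaller term is
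within the error of the larger one, so that statement does not determine it. To
obtain the decomposition, define the smaller term by its displayed formula, with
no error and with $f_b=z^2$ or $f_a=0$ respectively, and let the larger term be
the rest of $\rho_\eta$. For $\eta>\frac12$ this gives
$c(\eta)=e^{4\pi(1-\eta)^2c_E}S(\eta)$.
\item In \cite{Fa13} the side of the torus runs through the powers of a large
integer, and the threshold on $z$ is uniform on compact sets of charges. Here
$N$ is arbitrary and $z_{\max}$ is an absolute constant.
\item As in \cite{Fa13}, the theorem asserts the existence of a line with these
asymptotics. Nothing is claimed about $\beta<\beta_{\rm BKT}(z)$.
\end{enumerate}

The proof uses absolute constants $h,\kappa$, a large odd integer $L$, a large
number $A$, and $z_{\max}$. They are fixed in this order, independently of
$\eta$. Constants $C$ and $O(\cdot)$ never depend on the scale, on $N$, on $z$ or
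on the positions of the probes. They are absolute in Lemma \ref{cov}, in Section
\ref{dim} and in the proof of Lemma \ref{lin}. Elsewhere they may depend on $L$
and $A$ and, for probes with $\eta\ne\frac12$, on a positive lower bound for
$|\eta-\frac12|$. Distances between sets are taken in the maximum norm.

\section{Strategy of the Proof}

\subsection{Multiscale approach}
For each of the four unit vectors $e$, let $\nabla_e\f(w)=\f_{w+e}-\f_w$. Put
\[
\nabla\f\cdot\nabla\psi=\tfrac12\sum_e\nabla_e\f\,\nabla_e\psi,\qquad
|\nabla^n\f|^2=2^{-n}\sum_{e_1,\dots,e_n}
|\nabla_{e_1}\cdots\nabla_{e_n}\f|^2 ,
\]
and $(\nabla\f)^2=\nabla\f\cdot\nabla\f$. Under $\E$, let $\f$ be the sum of a
uniform constant $\theta\in[0,2\pi]$ and an independent Gaussian field with
covariance $8\pi/\lambda(k)$ on the nonzero modes. For $\beta=8\pi/(1-s)$ and
$g=(s,z)$ set
\[
\cV=\sum_{w\in\Lambda}v_w,\qquad
v_w=\frac s{16\pi}(\nabla\f)^2(w)+2z\cos\f_w .
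\]
The first term of $v_w$ changes the covariance to $\beta/\lambda(k)$. When the
second is expanded in $z$, the integral over $\theta$ imposes neutrality and the
Gaussian integral gives $e^{-\beta\mathcal H}$. This is the sine-Gordon identity
\[
\rho_{\eta,\Lambda}(x-y)=\E[e^{i\eta(\f_x-\f_y)}e^{\cV}]\,/\,\E[e^{\cV}].
\]
We study
$\rho_{\chi,\Lambda}=\E[\chi(\f_x)\bar\chi(\f_y)e^\cV]/\E[e^\cV]$, $x\neq y$,
for the probe functions $\chi$ in the following table. Here $\bar\chi$ is the
entire function conjugate to $\chi$ on the real axis.
\[
\begin{array}{l|c|c|c|c}
\chi(t)&\chi_*(t)&p&\sigma&\gamma=p^2-\sigma/2\\ \hline
e^{i\eta t},\ \eta<\frac12&e^{ipt}&\eta&0&\eta^2\\
e^{i\eta t},\ \eta>\frac12&e^{ipt}&\eta-1&0&(1-\eta)^2\\
\cos(t/2),\ \eta=\frac12&\cos(t/2)&1/2&1&-1/4\\
\sin(t/2),\ \eta=\frac12&\sin(t/2)&1/2&-1&3/4
\end{array}
\]
The function $\chi_*$ will be the dominant form of the probe at large scales.
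The symmetry $\f\to-\f$ gives $\rho_{1/2}=\rho_{\cos}+\rho_{\sin}$. We put
$\mu=L^{-2p^2}\in[L^{-1/2},1)$.

\begin{lemma}\label{cov}
There are polynomials $1=P_0\ge P_1\ge\dots\ge0$ on $[0,8]$, with $P_j(0)=1$ and
$P_j(\lambda)\le C(1+L^{2j}\lambda)^{-5}$, such that the covariances with Fourier
transforms $\hat\Gamma_j=8\pi(P_j-P_{j+1})(\lambda)/\lambda$ satisfy the
following. The range of $\Gamma_j$ is less than $L^{j+1}/2$, and
\begin{equation}\label{G1}
\lambda\hat\Gamma_j\le8\pi P_j,\qquad \hat\Gamma_j\le CL^{2j+2},\qquad
|\nabla^n\Gamma_j|\le CL^{-nj}\quad(1\le n\le4).
\end{equation}
The sums $G_j=\Gamma_0+\dots+\Gamma_{j-1}$ obey
\begin{gather}
G_j(0)=4j\ln L+O(1),\qquad \sum_y|\nabla G_j(y)|^2=32\pi j\ln L+O(1),
\label{G2}\\
G_j(y)-G_j(0)=8\pi V(y)+O(|y|^2L^{-2j}).\label{G3}
\end{gather}
\end{lemma}

The proof is in Appendix \ref{appA}. We write $\E_j$ for the expectation over a
Gaussian field $\zeta$ with covariance $\Gamma_j$. On a torus, define $J$ by
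$L^{J+1}\le N<L^{J+2}$. For functions that are $2\pi$-periodic under constant
shifts of $\f$, the expectation $\E$ is $\E_0,\dots,\E_{J-1}$ followed by a last
expectation $\E'$. This last one is over $\theta$ and a field with covariance
$8\pi P_J/\lambda$ on the nonzero modes.

\subsection{Polymer gas representation}
Cut $\Z$ into intervals of $L^j$ sites, one of them centered at $0$. The
\emph{$j$-blocks} of $\Z^2$ are the products of these intervals. On a torus, for
$j\le J$, represent $\Z/N\Z$ by $N$ consecutive integers, centered at $0$ up to
half a step. Cut it at its ends, the \emph{seam}, and at those cuts of $\Z$ that
are at distance at least $L^j$ from the seam. The resulting blocks are nested in
$j$ and have sides in $[L^j,2L^j)$.

Two sets \emph{touch} if their distance is at most $1$. A \emph{polymer} $X$ is a
nonempty finite union of $j$-blocks that is connected under touching. It has
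$|X|$ blocks, and $X^*$ is the set of sites within distance $L^j/4$ of $X$.
Polymers that do not touch are more than $L^j$ apart, so their sets $X^*$ are
disjoint. An \emph{activity} $K$ assigns to each polymer a function $K(X,\f)$ of
the field within distance $1$ of $X^*$. On a torus it defines
\[
\cZ_j(K)=\sum_{\text{families of pairwise non-touching polymers}}\ \prod_XK(X).
\]

An \emph{anchored polymer} is a pair $(X,B)$ with $B$ a block of $X$. Its image
$\pi(X,B)$ is the $(j+1)$-block containing $B$ if $|X|\le4$. Otherwise it is the
union of the $(j+1)$-blocks that meet $X$. In both cases the image is a
$(j+1)$-polymer, and every site of $X$ is within $6L^j$ of it. Given an activity
$F$ on anchored polymers, and a number $\delta(D)$ for each $(j+1)$-block $D$,
define
\begin{equation}\label{Psi}
\Psi_j(F,\delta)(U,\f)=\sum_{\pi(\cF)\cup Y=U}\ \prod_{D\subset Y}\delta(D)\;
\E_j\prod_{(X,B)\in\cF}F(X,B,\f+\zeta).
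\end{equation}
Here $\cF$ is a family of pairwise non-touching anchored polymers and $Y$ is a
union of $(j+1)$-blocks. Either may be empty. We show in Section \ref{step} that,
for $K(X)=\sum_BF(X,B)$,
\begin{equation}\label{id}
\cZ_{j+1}(\Psi_j(F,\delta))=\prod_D(1+\delta(D))\;\E_j\cZ_j(K).
\end{equation}

The probes are inserted with formal parameters satisfying $\e^2=\e'^2=0$. We
define activities $K^\e_j=K_j+\e M_j+\e'M'_j+\e\e'H_j$, on the tori and on
$\Z^2$, starting from
\[
K^\e_0(X)=\prod_{w\in X}\Big[e^{v_w}\big(1+\e1_{w=x}\chi(\f_x)\big)
\big(1+\e'1_{w=y}\bar\chi(\f_y)\big)-1\Big].
\]
Thus $\cZ_0(K_0^\e)=(1+\e\chi(\f_x))(1+\e'\bar\chi(\f_y))e^\cV$. The recursion is
$K^\e_{j+1}=\Psi_j(F,\delta)$, with
\begin{gather*}
F(X,B)=\frac{K_j(X)}{|X|}+1_{x\in B}\big(\e M_j(X)+\e\e'H_j(X)\big)
+1_{y\in B}\,\e'M'_j(X),\\
\delta=\delta[K_j]+\e\e'\delta[H_j],\qquad
\delta[K](D):=-\sum_{B\subset D}\int_0^{2\pi}\frac{d\theta}{2\pi}\,
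\E_jK(B,\theta+\zeta).
\end{gather*}
By induction, $M_j(X)=0$ unless $x\in X$, $M_j'(X)=0$ unless $y\in X$, and
$H_j(X)=0$ unless $x\in X$ and $y\in X^*$. In particular
$\sum_BF(X,B)=K_j^\e(X)$. Iterating \eqref{id} and taking the coefficient of
$\e\e'$ gives
\begin{equation}\label{series}
\rho_{\chi,\Lambda}(x-y)=\sum_{j<J}c_j+
\frac{\E'\,\partial_\e\partial_{\e'}\cZ_J(K^\e_J)}{\E'\,\cZ_J(K_J)},\qquad
c_j:=\frac{-\delta[H_j](D)}{1+\delta[K_j](D)},
\end{equation}
where $D$ is the $(j+1)$-block containing $x$.

\subsection{Bounds on the RG map}
In this subsection all activities are on $\Z^2$, and errors are measured in the
norms of Section \ref{norms}. Two activities supported on single blocks will
dominate the flow:
\begin{gather*}
(e_jg)(B)=\sum_{w\in B}\Big[\frac s{16\pi}(\nabla\f)^2(w)
+2z\,e^{-G_j(0)/2}\cos\f_w\Big],\\
\omega_j(B)=1_{x\in B}\;\mu^{-j}e^{-p^2G_j(0)/2}\chi_*(\f_x).
\end{gather*}

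\begin{theorem}\label{bulk}
For $0<z\le z_{\max}$ there are $s(z)=2\pi e^{4\pi c_E}z(1+O(\sqrt z))$ and a
sequence $g_j=(s_j,z_j)$ with $g_0=(s(z),z)$ and $z_j>0$ such that, setting
$u_j=4\pi e^{4\pi c_E}z_j\ln L$,
\begin{gather*}
K_j=e_jg_j+O(u_j^2),\qquad g_{j+1}=g_j+O(u_j^2),\\
2s_j\ln L=u_j+O(u_j^{3/2}),\qquad u_{j+1}=u_j\big(1-u_j+O(u_j^{3/2})\big).
\end{gather*}
\end{theorem}

We define $\beta_{\rm BKT}(z)=8\pi/(1-s(z))$. Note that $u_0=f\ln L$ and that
\begin{equation}\label{u}
\tfrac12\le u_{j+1}^{-1}-u_j^{-1}\le2,\qquad ju_j\to1,\qquad
\sum_{j\ge n}u_j^{3/2}\le C\sqrt{u_n}.
\end{equation}
The next two theorems concern this orbit. Put $t_j=(u_j/u_0)^\gamma$.

\begin{theorem}\label{probe}
There is a bounded function $a(x)$ such that, as $j\to\infty$ and uniformly in
$x$,
\[
M_j=\mu^jt_j\big(a(x)\,\omega_j+o(1)\big).
\]
If $\chi=\chi_*$, then $a(x)=1+O(\sqrt z)$. Otherwise
$a(x)=zS(\eta)+O(z^{3/2})$.
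\end{theorem}

\begin{theorem}\label{two}
The limit $\rho_\chi=\lim_{N\to\infty}\rho_{\chi,\Lambda}$ exists. As
$|x-y|\to\infty$, uniformly in $x$ and $y$,
\[
\rho_\chi(x-y)=\big(a(x)a(y)+o(1)\big)\,(1+f\ln|x-y|)^{-2\gamma}\rho^0(x-y),
\]
where $\rho^0=e^{8\pi p^2V}$ for $\eta\neq\frac12$ and
$\rho^0=\frac12e^{2\pi V}$ for $\eta=\frac12$.
\end{theorem}

\begin{lemma}\label{RSD}
For all $\beta,z>0$ and $a\ge b\ge0$, one has
$\rho_{a,\Lambda}^2\rho_{b,\Lambda}^2\le\rho_{a+b,\Lambda}\,\rho_{a-b,\Lambda}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
For $\eta=\frac12$ the sine probe is negligible compared with the cosine probe,
so in that case let $a$, $\gamma$ refer to the cosine. Put
$r=\rho_\eta/[(1+f\ln|\cdot|)^{-2\gamma}\rho^0]\ge0$. By Theorem \ref{two},
$r(x-y)=a(x)a(y)+o(1)$.

The blocks break translation invariance, so we must check that $r$ has a limit.
Apply the last formula to the three pairs among $x$, $x+w$, $x+2w$. Since $r$ is
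even, this gives
\[
a(x)^2\,r(w)=r(w)\,r(2w)+o(1)\qquad(|w|\to\infty).
\]
Hence either $r(w)\to0$, or $a(x)^2$ does not depend on $x$. In the second case
$r(w)\to|a(0)|^2$. In both cases $\cA_\eta(z)=\lim r$ exists, and Theorem
\ref{probe} gives its expansion in $z$.

It remains to prove $\cA_\eta(z)>0$. The errors in Theorem \ref{probe} are
uniform for $\eta\in(0,\frac14]\cup\{\frac12\}\cup[\frac34,1)$, and
$S(\eta)\ge1$. So $\cA_\eta(z)>0$ for these charges if $z_{\max}$ is small. Lemma
\ref{RSD}, together with $\rho_{0,\Lambda}=1$ and $\rho_{1,\Lambda}\le1$, gives
\[
\rho_\eta\ge\rho_{\eta/2}^4\quad(\eta<\tfrac12),\qquad
\rho_\eta\ge\rho_{(1+\eta)/2}^2\,\rho_{(1-\eta)/2}^2\quad(\eta>\tfrac12).
\]
The charges on the right are among those just treated. Both right sides are
therefore asymptotic to a positive multiple of
$|x|^{-4\eta_*^2}(1+f\ln|x|)^{-2\eta_*^2}$, and $\cA_\eta(z)>0$ for every $\eta$.
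Finally, insert \eqref{V} in $\rho^0$.
\end{proof}

\section{Dimensional bounds}\label{dim}

\subsection{Norms and regulators}\label{norms}
For a union $X$ of $j$-blocks and a single $j$-block $B$, set
\[
Q_j(X,\f)=\sum_{n=1}^4L^{2j(n-1)}\sum_{w\in X^*}|\nabla^n\f(w)|^2,\qquad
|\f|_{j,B}=\max_{B^*}|\f|+Q_j(B,\f)^{1/2}.
\]
The form $Q_j$ is additive over non-touching polymers. By \eqref{G1} we can fix
$h\ge1$ so that
\begin{equation}\label{h}
|\Gamma_j(\cdot-x)-\Gamma_j(0)|_{j,B}\le h/4\qquad(x\in B).
\end{equation}
Let $\cD_j(X)$ be the set of complex fields with $|\im\f|_{j,B}<h$ for every
block $B$ of $X$. Activities are required to be holomorphic on $\cD_j(X)$. Their
norms are
\[
\|F\|_{j,X}=\sup_{\f\in\cD_j(X)}|F(\f)|\,e^{-\kappa Q_j(X,\re\f)},\qquad
\|K\|=\sup_XA^{|X|}\|K(X)\|_{j,X},
\]
and likewise for anchored activities. If $\pi(X,B)\subset U$, then
$X^*\subset U^*$ and $\cD_{j+1}(U)\subset\cD_j(X)$.

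\begin{lemma}\label{reg}
Let $\kappa$ be small and $L$ large, and let $X$ be a union of $j$-blocks.
\begin{enumerate}[a.]
\item $\E_je^{4\kappa Q_j(X,\zeta)}\le2^{|X|}$. The same holds for $\E'$ when
$j=J$.
\item If every site of $X$ is within $6L^j$ of the $(j+1)$-polymer $U$, then for
real $\f$
\[
\E_je^{\kappa Q_j(X,\f+\zeta)}\le2^{|X|}e^{\kappa Q_{j+1}(U,\f)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a. The form $Q_j(X,\zeta)$ is the squared length of a Gaussian vector. Since
\[
\sum_{n=1}^4L^{2j(n-1)}\lambda^{n-1}P_j\le C(1+L^{2j}\lambda)^{-2},
\]
the covariance of this vector has operator norm at most $C$ and trace at most
$C|X^*|L^{-2j}\le C|X|$. Diagonalizing it bounds the expectation by
$e^{C\kappa|X|}$.

b. Put $Q'=Q_{j+1}(U,\f)-\sum_{X^*}|\nabla\f|^2$ and
$Y=\sum_{X^*}\nabla\f\cdot\nabla\zeta$. Then
\[
Q_j(X,\f+\zeta)\le\sum_{X^*}|\nabla\f|^2+2Y+2Q_j(X,\zeta)+2L^{-2}Q'.
\]
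By Cauchy--Schwarz and part a,
$\E_je^{2\kappa Y+2\kappa Q_j(X,\zeta)}\le2^{|X|}e^{4\kappa^2\Var Y}$. It
therefore suffices to prove $\Var Y\le CQ'$.

Choose $\alpha$ with values in $[0,1]$, equal to $1$ within $L^{j+1}/8$ of $U$,
equal to $0$ beyond $L^{j+1}/5$, and with $|\nabla\alpha|\le CL^{-j-1}$. Then
\[
Y=\sum_w\alpha\,\nabla\f\cdot\nabla\zeta
-\sum_{w\in U^*\setminus X^*}\alpha\,\nabla\f\cdot\nabla\zeta .
\]
Since $\lambda\hat\Gamma_j\le8\pi$, the second sum has variance at most
$8\pi\sum_{U^*\setminus X^*}|\nabla\f|^2\le8\pi Q'$. The first equals
$\frac12\sum_{w,e}\zeta_w\nabla_{-e}(\alpha\nabla_e\f)(w)$. We have
$\hat\Gamma_j\le CL^{2j+2}$, and $\nabla\alpha$ is supported in
$U^*\setminus X^*$. So the first sum has variance at most
\[
CL^{2j+2}\sum_{U^*}|\nabla^2\f|^2+C\sum_{U^*\setminus X^*}|\nabla\f|^2\le CQ'.
\qedhere
\]
\end{proof}

\subsection{Dimensional analysis}
Let $x\in B\subset D$, where $B$ is a $j$-block and $D$ a $(j+1)$-block. On the
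rectangle $D^*$ we have the Sobolev inequality
\[
\max|\psi|^2\le C\sum_{n=0}^2L^{2(j+1)(n-1)}\sum|\nabla^n\psi|^2 .
\]
To prove it, apply
$\max|\psi|\le\operatorname{mean}|\psi|+\sum|\nabla_e\psi|$ in each coordinate
direction, and then Cauchy--Schwarz. It gives
$|\nabla^n\f|\le CL^{-n(j+1)}Q_{j+1}(D,\f)^{1/2}$ on $D^*$ for $n=1,2$.

Put $\xi=\f-\f_x$. Let $\xi_0$ be the affine function that vanishes at $x$ and
has the same forward differences there as $\f$. The derivatives of order $1$ and
$2$ are bounded pointwise by the last estimate. Those of order $3$ and $4$ gain
at least $L^{-4}$ in $Q_j$ relative to $Q_{j+1}$. Hence
\begin{equation}\label{scal}
|\xi|_{j,B}+|\xi_0|_{j,B}+L\,|\xi-\xi_0|_{j,B}\le CL^{-1}Q_{j+1}(D,\f)^{1/2}.
\end{equation}

We say that $F$ has \emph{charge} $q\in\mathbb R$ if
$F(\f+t)=e^{iqt}F(\f)$ for real constants $t$. By analyticity this also holds for
complex $t$, whenever both fields are in the domain. Put $\varrho_q=1$ for
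$|q|<1$ and $\varrho_q=(C_0L^{-2})^{2|q|-1}$ for $|q|\ge1$, with $C_0$ a large
absolute constant.

\begin{lemma}\label{block}
Let $\|F\|_{j,B}\le1$, let $F$ have charge $q$, and put $c=\E_jF(\zeta)$. Then
the following hold in the norm $\|\cdot\|_{j+1,D}$.
\begin{enumerate}[a.]
\item $\E_jF(\f+\zeta)=c\,e^{iq\f_x}+O(\varrho_qL^{-1})$ and
$c\,e^{iq\f_x}=O(\varrho_q)$.
\item If $q=0$ and $F$ is even, then $\E_jF(\f+\zeta)=c+O(L^{-2})$.
\item Suppose in addition that $B$ is a block of $\Z^2$ and that $F$ is invariant
under the rotation by $\pi/2$ about its center. Then, for some constant $c'$,
\[
\E_jF(\f+\zeta)=c+c'\sum_{B}(\nabla\f)^2+O(L^{-3}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(\xi)=\E_jF(\xi+\zeta)$ and $\psi=\Gamma_j(\cdot-x)-\Gamma_j(0)$. For
real $t$, translating $\zeta$ by $t\Gamma_j(\cdot-x)$ gives
\[
\Phi(\xi)=e^{(-t^2/2+iqt)\Gamma_j(0)}\,
\E_j\big[e^{-t\zeta_x}F(\xi+\zeta+t\psi)\big].
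\]
Suppose $|\im\xi|_{j,B}<h/2$. By \eqref{h} and Lemma \ref{reg}a, the right side
is holomorphic for $|\im t|<2$, so the identity persists there. Take $t=0$ if
$|q|<1$, and $t=i\operatorname{sgn}q$ otherwise. In the second case the prefactor
is $e^{-(|q|-1/2)\Gamma_j(0)}$, and $\Gamma_j(0)\ge4\ln L-C$ by \eqref{G2}. In
both cases
\begin{equation}\label{Phi}
e^{h|q|}\,|\Phi(\xi)|\le C\varrho_q\,e^{2\kappa Q_j(B,\re\xi)}.
\end{equation}

Now let $\f\in\cD_{j+1}(D)$, $\xi=\f-\f_x$ and $R=1+Q_{j+1}(D,\re\f)^{1/2}$. Then
$\E_jF(\f+\zeta)=e^{iq\f_x}\Phi(\xi)$ and $|e^{iq\f_x}|\le e^{h|q|}$. By
\eqref{scal}, $|\xi|_{j,B}\le CR/L$ and $|\im\xi|_{j,B}\le C/L$. So \eqref{Phi}
applies to $t\xi$ for all complex $t$ within $L/(C'R)$ of $[0,1]$. Cauchy's
estimate gives, for $t\in[0,1]$ and $m\le4$,
\[
e^{h|q|}\,|\partial_t^m\Phi(t\xi)|\le C\varrho_q(R/L)^me^{CR^2/L^2}
\le C\varrho_qL^{-m}e^{\kappa Q_{j+1}(D,\re\f)}.
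\]
Taylor's formula proves a. It also proves b, because $\Phi$ is then even.

For c, take $x$ to be the center of $B$. We have
$\Phi(\xi)=c+\frac12\Phi''(0)(\xi,\xi)+O(L^{-4})$. By \eqref{Phi}, the bilinear
form $\Phi''(0)$ is bounded with respect to $|\cdot|_{j,B}$. By \eqref{scal},
replacing $\xi$ with $\xi_0$ in it costs $O(R^2L^{-3})$. A quadratic form in the
slope of $\xi_0$ that is invariant under rotation by $\pi/2$ equals
$c'\sum_B(\nabla\xi_0)^2$, and here $|c'|\le C$. Replacing $\xi_0$ with $\f$ in
this sum costs $O(R^2L^{-3})$ again.
\end{proof}

\section{Renormalization Group Map}

\subsection{General RG step}\label{step}
We first prove \eqref{id}. Expand its right side as a sum over pairs $(\cF,Y)$,
and group the terms according to $\pi(\cF)\cup Y$. Each image is connected, so it
lies in one component of this set. Different components are more than $L^{j+1}$
apart. Therefore polymers sent to different components never touch, and they
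depend on sets of sites more than $L^{j+1}/2$ apart, on which $\zeta$ is
independent. The sum factorizes over the components, which is \eqref{id}.

\begin{lemma}\label{an}
Let $A$ be large, depending on $L$. If $\|F\|\le A^{-1}$ and
$\sup|\delta|\le A^{-2}$, then $\|\Psi_j(F,\delta)\|\le1$. In the part of
$\Psi_j(F,0)$ that is linear in $F$, the polymers with $|X|\ge2$ contribute at
most $L^{-3}\|F\|$ to the norm.
\end{lemma}

\begin{proof}
We claim that $|X|\ge(1+\tau)|\pi(X,B)|$ whenever $|X|\ge2$, with $\tau=1/168$.
This is clear if $|X|\le4$. Otherwise take a maximal family of disjoint connected
five-block subsets of $X$. Every block of $X$ lies in a connected five-block
subset of $X$, and so is within four steps of a member of the family. Hence there
are at least $|X|/13^2$ members. Each member meets at most four $(j+1)$-blocks,
so $|\pi(X,B)|\le|X|-|X|/169$, as claimed.

It follows that $\|F(X,B)\|_{j,X}\le A^{-1-|X|}\le A^{-(1+\tau)|\pi(X,B)|}$ for
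all $X$, single blocks included. At most $9L^2|U|$ blocks of scale $j$ can occur
in \eqref{Psi}. By Lemma \ref{reg}b, each term has $\|\cdot\|_{j+1,U}$-norm at
most $2^{9L^2|U|}A^{-(1+\tau)|U|}$. A family $\cF$ is determined by declaring each
of these blocks absent, present, or an anchor. So there are at most
$3^{9L^2|U|}2^{|U|}$ terms. Choose $A$ with
$2\cdot6^{9L^2}A^{-\tau}\le L^{-3}$. This proves the first statement. The second
follows from the same count, since $A^{-|X|}\le A^{-(1+\tau)|U|}$ in the terms
concerned.
\end{proof}

For each $U$ the expression \eqref{Psi} is a polynomial in $(F,\delta)$. So
$\Psi_j$ is a bounded analytic map on a fixed ball, and Cauchy's estimates bound
all its derivatives, uniformly in $j$ and in the volume. The recursion of Section
3.2 therefore has the form
\begin{equation}\label{rec}
\begin{gathered}
K_{j+1}=\Phi_j(K_j),\qquad M_{j+1}=\cL_j(K_j)M_j,\\
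H_{j+1}=\cL'_j(K_j)H_j+\cB_j(K_j)(M_j,M'_j),
\end{gathered}
\end{equation}
and $M'_j$ evolves like $M_j$. Here $\Phi_j(0)=0$, the operators $\cL_j,\cL_j'$
are linear and $\cB_j$ is bilinear. All four depend analytically on $K_j$ in a
fixed ball, with uniform bounds.

On $\cD_0(\{w\})$ we have
$|e^{v_w}-1|\le C|g|e^{\kappa|\nabla\re\f(w)|^2}$ for small complex $g$. So the
initial activities are bounded and analytic for $g$ in a fixed neighborhood of
$0$. Moreover $K_0=e_0g+O(|g|^2)$, and
$M_0=1_{X=\{x\}}\chi(\f_x)+O(|g|)$.

Call a $j$-polymer of a torus \emph{regular} if $X^*$ is at distance at least
$3L^j$ from the seam. \emph{On regular polymers, the activities of the torus
coincide with those of $\Z^2$.} This follows by induction. For regular $U$, formula
\eqref{Psi} involves only regular polymers, and the periodization of $\Gamma_j$
does not change the covariance of the fields on which they depend.

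\subsection{Leading part of the RG map}
The recursion preserves the following classes of activities, and from now on we
work in them.
\begin{itemize}
\item $K$ is $2\pi$-periodic, even, and real on real fields. On $\Z^2$ it is also
covariant under translations by $L^j\Z^2$ and rotation by $\pi/2$.
\item $M$ is supported on polymers containing $x$, and
$M(\f+2\pi)=e^{2\pi i\eta}M(\f)$. It is even for the cosine probe and odd for the
sine probe.
\item $H$ is $2\pi$-periodic and supported on polymers with $x\in X$, $y\in X^*$.
\end{itemize}
We write $T_j$ for each of $D\Phi_j(0)$, $\cL_j(0)$ and $\cL_j'(0)$. By Lemma
\ref{an}, up to an operator of norm $L^{-3}$, each $T_j$ is supported on single
blocks $D$ and acts as
\begin{equation}\label{T}
K\mapsto\sum_{B\subset D}\E_jK(B,\f+\zeta)+\delta[K](D).
\end{equation}
For $M$ the term $\delta$ is absent.

\begin{lemma}\label{lin}
Let $L$ be large.
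\begin{enumerate}[a.]
\item On $\Z^2$ we have $T_je_j=e_{j+1}$, and $T_jK$ is within $\frac12\|K\|$ of
the range of $e_{j+1}$.
\item We have $T_j\omega_j=\mu\omega_{j+1}$. In norms uniformly equivalent to the
original ones, $T_jM$ is within $\vartheta\mu\|M\|$ of $\mathbb C\omega_{j+1}$.
Here $\vartheta=\max\{\frac12,L^{-2|1-2\eta|}\}$ if $\eta\ne\frac12$, and
$\vartheta=\frac12$ if $\eta=\frac12$.
\item $\|T_jH\|\le\frac14\|H\|$. If $H$ vanishes on single blocks, then
$\|T_jH\|\le L^{-3}\|H\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two identities are Gaussian integrals. For the estimates, split the function
$F$ on a single block into its Fourier components
\[
F_q(\f)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-iq\theta}F(\f+\theta),
\]
with $q\in\Z$ for $K$ and $H$, and $q\in\eta+\Z$ for $M$. Each $F_q$ has charge
$q$ and norm at most that of $F$. Lemma \ref{block} applies to each of them, and
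the resulting bounds are summable in $q$. The term $\delta$ in \eqref{T} removes
exactly the constant $c$ of the neutral component.

a. Use Lemma \ref{block}c for $q=0$. For $q=\pm1$ use Lemma \ref{block}a, averaged
over $x\in B$; the two coefficients are equal and real because $K$ is even and
real. The charges $|q|\ge2$ contribute $O(L^{-6})$. So each of the $L^2$ blocks of
$D$ contributes a combination of $\sum_B(\nabla\f)^2$ and $\sum_B\cos\f$, with an
error $O(L^{-3}\|K\|)$. By translation covariance the coefficients do not depend
on $B$. The total error is $O(L^{-1}\|K\|)$.

c. Only the block containing $x$ contributes, and it gives $O(L^{-1}\|H\|)$.

b. Again there is only one block. The two charges $\eta$ and $\eta-1$ have modulus
less than $1$, and the others contribute $O(L^{-2})$ in total. So $T_jM$ is a
combination of $e^{i\eta\f_x}$ and $e^{i(\eta-1)\f_x}$, plus an error of norm at
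most $CL^{-1}\|M\|\le\frac14\mu\|M\|$. For $\eta=\frac12$, parity makes this
combination a multiple of $\omega_{j+1}$, and we are done.

For $\eta\ne\frac12$, let $\bar p$ be the other of the two charges. Define
$\bar\mu$ and $\bar\omega_j$ from $\bar p$ as $\mu$ and $\omega_j$ were defined
from $p$. Then $T_j\bar\omega_j=\bar\mu\bar\omega_{j+1}$ and
$\bar\mu/\mu=L^{-2|1-2\eta|}$. Use the norm
\[
\|M\|'=\inf_{c\in\mathbb C}\big(\|M-c\,\bar\omega_j\|+\epsilon|c|\big).
\]
Write $M=c\,\bar\omega_j+r$. Modulo $\omega_{j+1}$, the norm $\|T_jM\|'$ is at most
$\epsilon\bar\mu|c|+(\frac14\mu+\epsilon C_L)\|r\|$, where $C_L$ depends only on
$L$. Choose $\epsilon\le L^{-1/2}/(4C_L)$.
\end{proof}

By \eqref{G2}, $\|e_jg\|$ is comparable to $|g|$ and $\|\omega_j\|$ to $1$,
uniformly in $j$. For the lower bounds, evaluate at constant fields and at an
affine field of slope $L^{-j}$.

Let $[K]$ be the distance from $K$ to the range of $e_j$. Then
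$[T_jK]\le\frac12[K]$, so
\[
T_{j+n-1}\cdots T_jK=e_{j+n}\,g^{(n)}+O(2^{-n}\|K\|)
\]
for some $g^{(n)}$. Applying one more $T$ shows that
$g^{(n+1)}-g^{(n)}=O(2^{-n}\|K\|)$. The limit $\ell_jK=\lim_ng^{(n)}$ is linear in
$K$ and uniformly bounded, and
\begin{equation}\label{ell}
\ell_je_j=\mathrm{id},\qquad \ell_{j+1}T_j=\ell_j,\qquad
\|K-e_j\ell_jK\|\le C[K].
\end{equation}
The last bound holds because its left side does not change when an element of the
range of $e_j$ is added to $K$. We use the same symbols $[\cdot]$ and $\ell_j$ for
the class of $M$. There $e_j$, $T_j$ and $\frac12$ are replaced by $\omega_j$,
$\mu^{-1}T_j$ and $\vartheta$, and \eqref{ell} holds in the same way.

\section{Flow of the couplings}

\subsection{Second order coefficients}
A superscript $(n)$ denotes the homogeneous term of degree $n$ in the Taylor
expansion in the bare parameters $g=(s,z)$. For a map, it denotes the term of
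degree $n$ in its argument $K$. Thus $K_j^{(1)}=e_jg$. Put
\[
b(g)=-\big(8\pi^2e^{8\pi c_E}z^2,\ 2sz\big)\ln L,\qquad
m(g)=\big(-2p^2s+2\pi\sigma e^{4\pi c_E}z\big)\ln L .
\]

\begin{lemma}\label{second}
Uniformly in $j$ and $x$,
\[
W_j(g):=K_j^{(2)}-j\,e_jb(g)=O(|g|^2),\qquad
\tilde W_j(g):=\mu^{-j}M_j^{(1)}-j\,m(g)\,\omega_j=O(|g|).
\]
In the second formula, $M_j$ is the flow that starts from the probe $\chi_*$.
\end{lemma}

\begin{proof}
From \eqref{rec},
\begin{equation}\label{tay}
K^{(2)}_{j+1}=T_jK_j^{(2)}+\Phi_j^{(2)}(e_jg),\qquad
M^{(1)}_{j+1}=T_jM_j^{(1)}+\mu^j\cL_j^{(1)}(e_jg)\,\omega_j .
\end{equation}
The source terms are $O(|g|^2)$ and $O(\mu^j|g|)$. So Lemma \ref{lin} and
\eqref{ell} give
\[
K_j^{(2)}=e_j(b^s_j,b^z_j)+O(|g|^2),\qquad
\mu^{-j}M^{(1)}_j=m_j\omega_j+O(|g|),
\]
for some numbers $b_j^s,b_j^z,m_j$. We must find these up to bounded errors.

Take the torus of side $N=L^{j+1}$. Its blocks of scale at most $j$ are the
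standard ones. By translation covariance we may assume that $x$ lies in the
central $j$-block. By induction on \eqref{Psi}, $K^{(2)}_j$ and $M_j^{(1)}$ are
supported on polymers with at most two blocks. Those containing $x$ are regular,
and all the others are translates of regular ones. So these Taylor coefficients
are the same as on $\Z^2$.

Let $\zeta$ have covariance $G=G_j$. By \eqref{id}, the expectation of
$(1+\e\chi(\f_x+\zeta_x))e^{\cV(\f+\zeta)}$ is a constant times
$\cZ_j(K_j+\e M_j)$. Take logarithms and expand in $g$. For any probe $\chi$,
\begin{align}
\tfrac12\Var\cV(\f+\zeta)&=\text{const}+\sum_XK_j^{(2)}(X)
-\tfrac12\sum_{B\sim B'}K^{(1)}_j(B)K_j^{(1)}(B'),\label{var}\\
\Cov\big(\chi(\f_x+\zeta_x),\cV(\f+\zeta)\big)&=\sum_XM_j^{(1)}(X)
-\sum_{B\sim B'}M_j^{(0)}(B)K^{(1)}_j(B'),\label{covid}
\end{align}
where $\sim$ means touching or equal, and covariances are bilinear. The sums have
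a bounded number of terms. So, on the test fields used below, the right side of
\eqref{var} is $\text{const}+\sum_Be_j(b_j^s,b^z_j)(B)+O(|g|^2)$. For
$\chi=\chi_*$, the right side of \eqref{covid} is $\mu^j(m_j\omega_j+O(|g|))$.

To compute the left sides we use the Gaussian identity
\begin{equation}\label{grad}
\Cov\Big(e^{iq\zeta_x},\frac s{16\pi}\sum_w(\nabla\zeta)^2\Big)
=-\frac{sq^2}{16\pi}e^{-q^2G(0)/2}\sum_y|\nabla G(y)|^2
\end{equation}
and the kernels $I_\alpha(y)=e^{-\alpha G(0)}(e^{\alpha G(y)}-1)$, for
$0<\alpha\le1$. These vanish for $|y|>L^j$. By \eqref{G2} and \eqref{G3}, for
$|y|\le L^j$,
\begin{equation}\label{I}
I_\alpha(y)=e^{8\pi\alpha V(y)}\big(1+O(|y|^2L^{-2j})\big)+O(L^{-4\alpha j}).
\end{equation}
Hence $|I_\alpha(y)|\le C(1+|y|)^{-4\alpha}$, and by \eqref{V}
\begin{equation}\label{sums}
\begin{aligned}
\sum_y|y|^2I_1(y)&=2\pi e^{8\pi c_E}j\ln L+O(1),\\
\sum_yI_{1/2}(y)&=2\pi e^{4\pi c_E}j\ln L+O(1).
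\end{aligned}
\end{equation}

\emph{The coefficient $b_j^z$.} Take $\f$ equal to a constant $\theta$, and compare
the coefficients of $2\cos\theta$ in \eqref{var}. On the right it is
$N^2e^{-G(0)/2}b_j^z+O(|g|^2)$. On the left only the term in $sz$ contributes, and
by \eqref{grad} it gives $-N^2e^{-G(0)/2}\frac{sz}{16\pi}\sum|\nabla G|^2$. The
factor $N^2e^{-G(0)/2}$ is comparable to $1$. So \eqref{G2} gives
$b_j^z=-2szj\ln L+O(|g|^2)$.

\emph{The coefficient $b_j^s$.} Take $\f_w=\theta+t\cos kw_1$ with $k=2\pi/N$.
Average over $\theta$ and compare the coefficients of $t^2$. Cauchy's estimate in
$t$ controls the error on the right, which gives
\[
\frac{N^2(1-\cos k)}{16\pi}\,b_j^s+O(|g|^2)
=\Big(\frac\pi8+O(N^{-2})\Big)b_j^s+O(|g|^2).
\]
On the left the term in $sz$ averages to zero. The term in $s^2$ contributes
$O(s^2)$, because $\lambda\hat G\le8\pi$ and $\sum_w(\nabla\cos kw_1)^2\le C$. The
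term in $z^2$ is $z^2\sum_{w,y}I_1(y)\cos(\f_{w+y}-\f_w)$. Its coefficient of
$t^2$ is
\[
-\frac{z^2N^2}2\sum_yI_1(y)(1-\cos ky_1)
=-\frac{\pi^2z^2}2\sum_y|y|^2I_1(y)+O(z^2).
\]
By \eqref{sums}, $b_j^s=-8\pi^2e^{8\pi c_E}z^2j\ln L+O(|g|^2)$.

\emph{The coefficient $m_j$.} Take $\chi=\chi_*$ and $\f=\theta$ in \eqref{covid}.
Compare the coefficients of $e^{ip\theta}$, divided by the corresponding
coefficient of $e^{-p^2G(0)/2}\chi_*(\theta)$. On the right we get $m_j+O(|g|)$. On
the left, \eqref{grad} gives $-2p^2sj\ln L+O(|s|)$. The term in $z$ changes charges
by $\pm1$, so it contributes only for $\eta=\frac12$, by turning $-\frac12$ into
$\frac12$. It gives $\sigma z\sum_yI_{1/2}(y)$. By \eqref{sums},
$m_j=j\,m(g)+O(|g|)$.
\end{proof}

\subsection{Proof of Theorem \ref{bulk}}
Put $\mathcal K_j(g)=e_jg+W_j(g)$. The first equation in \eqref{tay} says that
\[
T_jW_j(g)+\Phi_j^{(2)}(e_jg)=W_{j+1}(g)+e_{j+1}b(g).
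\]
Since $W_j$ is a uniformly bounded quadratic map, it follows that
\[
\Phi_j(\mathcal K_j(g))=\mathcal K_{j+1}(g+b(g))+O(|g|^3).
\]
Let $g_0$ be the bare parameters, and define recursively
\[
r_j=K_j-\mathcal K_j(g_j),\qquad g_{j+1}=g_j+b(g_j)+\ell_jr_j .
\]
Then $r_0=O(|g_0|^3)$. If $g_j$ is small and $\|r_j\|\le|g_j|^2$, then
\[
r_{j+1}=T_j(r_j-e_j\ell_jr_j)+O(|g_j|^3).
\]
Thus $[r_{j+1}]\le\frac12[r_j]+C|g_j|^3$ and $\|r_{j+1}\|\le C[r_j]+C|g_j|^3$.
Also $|g_{j+1}|=|g_j|(1+O(|g_j|))$. By induction, as long as the $g_j$ stay in a
small fixed ball,
\[
\|r_j\|\le C|g_j|^3,\qquad g_{j+1}=g_j+b(g_j)+O(|g_j|^3),
\]
and $g_j$ depends continuously on $g_0$.

Put $d_j=2s_j\ln L-u_j$. In the region $\{0<u\le u_0,\ |d|\le u^{3/2}\}$ the
recursion reads
\[
u_{j+1}=u_j-u_j^2-u_jd_j+O(u_j^3),\qquad d_{j+1}=d_j+u_jd_j+O(u_j^3).
\]
In particular $0<u_{j+1}<u_j$. If $d_j=\pm u_j^{3/2}$, then
$\pm d_{j+1}>u_j^{3/2}>u_{j+1}^{3/2}$. So an orbit that touches one side of the
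region leaves through that side at the next step.

Fix $z$, and vary $s$ so that $d_0$ ranges over $[-u_0^{3/2},u_0^{3/2}]$. Consider
the set of $d_0$ whose orbit first leaves through the upper side. Such an orbit
stays strictly above the lower side until it leaves, so this set is relatively
open. The same holds with the sides exchanged. The two sets are disjoint, and each
contains an endpoint of the interval. By connectedness, some orbit never leaves the
region. Its initial value defines $s(z)$, and it satisfies all the assertions of
the theorem. \qed

\section{Flow of the fractional charge renormalization}

The rescaled activities $Y_j=\mu^{-j}t_j^{-1}M_j$ solve
\begin{equation}\label{N}
Y_{j+1}=\cN_jY_j,\qquad
\cN_j=\frac{t_j}{\mu\,t_{j+1}}\cL_j(K_j)=\mu^{-1}T_j+O(u_j).
\end{equation}

\begin{lemma}\label{scalar}
Every solution $(Y_j)_{j\ge n}$ of \eqref{N} satisfies $\|Y_j\|\le C\|Y_n\|$.
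There is a number $a$ such that
\[
|a-\ell_nY_n|\le C\sqrt{u_n}\,\|Y_n\|,\qquad
\|Y_j-a\,\omega_j\|=o(1)\|Y_n\|\quad(j\to\infty),
\]
uniformly in $x$.
\end{lemma}

\begin{proof}
Put $\Omega_j=\omega_j+\tilde W_j(g_j)$. The second equation in \eqref{tay} says
that
\[
\mu^{-1}\big(T_j\tilde W_j(g)+\cL_j^{(1)}(e_jg)\,\omega_j\big)
=\tilde W_{j+1}(g)+m(g)\,\omega_{j+1}.
\]
With Theorem \ref{bulk} this gives
$\mu^{-1}\cL_j(K_j)\Omega_j=(1+m(g_j))\Omega_{j+1}+O(u_j^2)$. That theorem also
gives $m(g_j)=-\gamma u_j+O(u_j^{3/2})$ and
$t_{j+1}/t_j=1-\gamma u_j+O(u_j^{3/2})$. Therefore
\[
\cN_j\Omega_j=\Omega_{j+1}+O(u_j^{3/2}).
\]

Suppose first that $u_n\le u_*$, where $u_*$ is a small constant depending on
$\vartheta$. Since $\ell_j\Omega_j=1+O(u_j)$, we can write $Y_j=a_j\Omega_j+r_j$
with $\ell_jr_j=0$. By \eqref{ell}, $\|r_j\|\le C[r_j]$ and
$\ell_{j+1}T_jr_j=0$. Hence
\[
|a_{j+1}-a_j|\le Cu_j^{3/2}|a_j|+Cu_j[r_j],\qquad
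[r_{j+1}]\le(\vartheta+Cu_j)[r_j]+Cu_j^{3/2}|a_j|.
\]
So $|a_j|+[r_j]$ grows by at most a factor $1+Cu_j^{3/2}$ at each step, and by
\eqref{u} it stays below $C\|Y_n\|$. The second inequality then gives
$\sum_j[r_j]\le C\|Y_n\|$, with tails that are small uniformly in $x$. The first
gives $\sum_j|a_{j+1}-a_j|\le C\sqrt{u_n}\|Y_n\|$, again with uniformly small
tails. This proves the lemma, with $a=\lim a_j$.

If $u_n>u_*$, then by \eqref{u} the previous case is reached after at most
$2/u_*+1$ steps, each of bounded norm. The bound on $a$ then only asserts that
$|a|\le C\|Y_n\|$, which holds. So no further restriction on $z$ is needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{probe}]
The convergence is Lemma \ref{scalar} with $n=0$. If $\chi=\chi_*$, then
$M_0=\omega_0+O(z)$, so $a(x)=1+O(\sqrt z)$.

Now let $\eta>\frac12$, so that $M_0=\bar\omega_0+O(z)$. Put
$\hat\mu=\bar\mu/\mu<1$. The sequence $\mu^{-j}M_j-\hat\mu^j\bar\omega_j$ solves the
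recursion with operators $\mu^{-1}\cL_j(K_j)$ and sources
\[
R_0=M_0-\bar\omega_0,\qquad
R_{n+1}=\hat\mu^n\mu^{-1}\big(\cL_n(K_n)-T_n\big)\bar\omega_n .
\]
By Theorem \ref{bulk}, $K_n=e_ng_0+O((n+1)z^2)$. Hence $R_n=O(\hat\mu^nz)$, and
$R_n$ differs from its linear term $R_n^{(1)}(g_0)$ by $O((n+1)\hat\mu^nz^2)$. By
\eqref{u}, $t_n^{-1}=1+O(nz)$. Apply Lemma \ref{scalar} to the solution generated
by each source, and sum over $n$:
\[
a(x)=\sum_{n\ge0}t_n^{-1}\big(\ell_nR_n+O(\hat\mu^nz^{3/2})\big)
=a^{(1)}+O(z^{3/2}),\qquad a^{(1)}:=\sum_{n\ge0}\ell_nR_n^{(1)}(g_0).
\]

To find $a^{(1)}$, note that $\mu^{-j}M^{(1)}_j$ solves the recursion with operators
$\mu^{-1}T_j$ and the exponentially decaying sources $R_n^{(1)}$. So
$\mu^{-j}M_j^{(1)}=a^{(1)}\omega_j+o(1)$, while $\mu^{-j}M_j^{(0)}\to0$. Compare
the coefficients of $e^{i(\eta-1)\theta}$ in \eqref{covid} at $\f=\theta$, and
divide by $e^{-p^2G_j(0)/2}$. This gives
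\[
z\sum_yI_\eta(y)=a^{(1)}+o(1)\qquad(j\to\infty).
\]
Since $4\eta>2$, \eqref{I} and dominated convergence yield $a^{(1)}=zS(\eta)$.
\end{proof}

\section{Exact asymptotic formulas}

We now prove Theorem \ref{two}. The symmetry $\f\to-\f$ shows that Theorem
\ref{probe} holds for $M'_j$ with amplitude $a(y)$. The leading vector $\omega'_j$
is then formed from $\bar\chi_*(\f_y)$.

\subsection{The infinite volume limit}
Fix $x$ and $y$. Activities on the torus carry a superscript $\Lambda$. A
$(j+1)$-block contains at most $C_1L$ non-regular $j$-blocks, with $C_1$ absolute.
By parts a and b of Lemma \ref{block}, each of them contributes at most
$C_2L^{-2}\|K_j^\Lambda\|$ to \eqref{T}, with $C_2$ absolute. The regular blocks
carry the activity of $\Z^2$. So, for $L$ large,
\[
\|K^\Lambda_{j+1}\|\le C\|K_j\|+\tfrac14\|K_j^\Lambda\|+C\|K_j^\Lambda\|^2 ,
\]
and $\|K_j^\Lambda\|\le Cz$ for all $j\le J$. For $N$ large, the blocks containing
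$x$ and $y$ are regular at every scale $j\le J$. Then Lemmas \ref{an} and
\ref{lin}c give
\[
\|M_{j+1}^\Lambda\|\le C\|M_j\|+\tfrac12\|M_j^\Lambda\|,\qquad
\|H^\Lambda_{j+1}\|\le\tfrac12\|H_j^\Lambda\|
+C\|M_j^\Lambda\|\,\|M'^\Lambda_j\|,
\]
and the same bound for $M'^\Lambda$ as for $M^\Lambda$. Since $K_j$, $M_j$ and
$M'_j$ tend to zero, all four torus activities at scale $J$ tend to zero as
$N\to\infty$.

There are at most $L^4$ blocks at scale $J$. So, by Lemma \ref{reg}a, the ratio in
\eqref{series} tends to zero. The numbers $c_j$ with $j<J$ are those of $\Z^2$,
and they are summable by the bound on $H_j$. Hence
\begin{equation}\label{sum}
\rho_\chi(x-y)=\sum_{j\ge0}c_j .
\end{equation}
The same argument applies to the \emph{free flow}, which has $g=0$ and the probe
$\chi_*$. In it $K_j=0$, $M_j=\mu^j\omega_j$ and $M'_j=\mu^j\omega'_j$. Denote its
other quantities by $H^0_j$ and $c_j^0$. The free correlation is a Gaussian
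integral, so $\sum_jc_j^0=\rho^0(x-y)$.

\subsection{Long distance behavior}
Let $n$ be defined by $L^n\le\frac12|x-y|_\infty<L^{n+1}$. For $j\le n$, no block
$B$ has both $x\in B$ and $y\in B^*$. So $H_j$ and $H_j^0$ vanish on single blocks,
and $c_j=c_j^0=0$. By Lemma \ref{lin}c, for $z_{\max}$ small, $\cL'_j(K_j)$ has
norm at most $L^{-2}$ for $j\le n$, and at most $\frac12$ for all $j$. Put
\[
\nu=\max\{\mu^2,\tfrac34\},\qquad
\alpha_j=\begin{cases}\mu^{2j}&j\le n,\\ \mu^{2n}\nu^{\,j-n}&j\ge n.\end{cases}
\]
Since $\mu^2\ge L^{-1}$, we have
\[
\|\cL'_j(K_j)\|\le\tfrac23\,\alpha_{j+1}/\alpha_j,\qquad \mu^{2j}\le\alpha_j,
\]
and the same bound holds for $\cL'_j(0)$. So \eqref{rec} gives
$\|H_j^0\|\le C\alpha_j$ and $|c_j^0|\le C\alpha_j$.

Consider $\Delta_j=H_j-a(x)a(y)\,t_j^2H_j^0$, and subtract the two recursions. We
have $K_j\to0$ and $t_{j+1}/t_j\to1$, and Theorem \ref{probe} describes $M_j$ and
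$M_j'$. Therefore
\[
\Delta_{j+1}=\cL'_j(K_j)\Delta_j+o(1)\,t_j^2\alpha_j\qquad(j\to\infty),
\]
uniformly in $x$ and $y$. Since $\|\Delta_0\|\le C$, iteration gives
$\|\Delta_j\|=o(1)t_j^2\alpha_j$, with the same uniformity. Hence
\[
c_j=t_j^2\big(a(x)a(y)\,c_j^0+o(1)\,\alpha_j\big).
\]

By \eqref{u}, for $j\ge n$ we have $t_j/t_n\le(1+2(j-n))^{1/4}$. Also
$t_j/t_n\to1$ as $n\to\infty$ with $j-n$ fixed. Summing over $j>n$ in \eqref{sum},
dominated convergence gives
\[
\rho_\chi(x-y)=t_n^2\big(a(x)a(y)\,\rho^0(x-y)+o(\mu^{2n})\big).
\]
By \eqref{V}, $\rho^0(x-y)$ is comparable to $\mu^{2n}$. Finally
$u_0/u_n\sim nf\ln L\sim1+f\ln|x-y|$, so
$t_n^2\sim(1+f\ln|x-y|)^{-2\gamma}$. This proves Theorem \ref{two}. \qed

\appendix
\section{Multiscale decomposition of the Gaussian measure}\label{appA}

We prove Lemma \ref{cov}. Write $\lambda=8\sin^2(t/2)$, so that
$\cos t=1-\lambda/4$. The normalized Fej\'er kernel
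\[
F_n=\Big(\frac{\sin(nt/2)}{n\sin(t/2)}\Big)^2
=n^{-2}\sum_{a,b=1}^n\cos((a-b)t)
\]
is a polynomial in $\lambda$ of degree $n-1$. The inequality
$|\sin m\alpha|\le m|\sin\alpha|$ gives
\[
0\le F_{mn}\le F_n\le\min\{1,8/(n^2\lambda)\},\qquad 1-F_n\le n^2\lambda/4 .
\]
Let $n_0=1$ and $n_j=\lfloor L/10\rfloor L^{j-1}$ for $j\ge1$, and set
$P_j=F_{n_j}^5$. These polynomials decrease in $j$, have degree less than $L^j/2$,
and satisfy
\[
P_j\le C(1+L^{2j}\lambda)^{-5},\qquad 1-P_j\le CL^{2j}\lambda .
\]
A polynomial of degree $d$ in the Laplacian has range $d$, which gives the range of
$\Gamma_j$. The first two bounds in \eqref{G1} are immediate. The third follows from
$\int|k|^{n-2}P_j\,d^2k\le CL^{-nj}$.

We have $\hat G_j=8\pi(1-P_j)/\lambda$. Splitting the integral at $|k|=L^{-j}$
gives
\[
\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,\frac{(1-P_j)^m}\lambda
=\frac{j\ln L}{2\pi}+O(1)\qquad(m=1,2),
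\]
which is \eqref{G2}. Finally,
\[
G_j(y)-G_j(0)-8\pi V(y)
=8\pi\int\frac{d^2k}{(2\pi)^2}\,P_j\,\frac{1-\cos ky}\lambda
=O(|y|^2L^{-2j}),
\]
which is \eqref{G3}. \qed

\section{Proof of the correlation inequality}

We prove Lemma \ref{RSD}. Let $\f$ be a centered Gaussian field with covariance
$\beta/\lambda$ on the nonzero modes, plus an independent Gaussian constant of
variance $t$. Put
\[
Z(a)=\E\big[e^{ia(\f_x-\f_y)}e^{2z\sum_w\cos\f_w}\big].
\]
As $t\to\infty$, the ratio $Z(a)/Z(0)$ tends to $\rho_{a,\Lambda}(x-y)$.

Let $\f'$ be an independent copy of $\f$. The fields $u=(\f+\f')/2$ and
$v=(\f-\f')/2$ are independent and identically distributed, and
$\cos\f+\cos\f'=2\cos u\cos v$. Expanding $\exp(4z\sum_w\cos u_w\cos v_w)$ gives
\[
Z(a)Z(b)=\langle\Theta(a+b),\Theta(a-b)\rangle .
\]
Here $\Theta(a)$ is the real $\ell^2$ vector, indexed by finite sequences of sites,
with components
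\[
\Theta(a)_{w_1,\dots,w_n}=\sqrt{\frac{(4z)^n}{n!}}\;
\E\Big[\cos\big(a(u_x-u_y)\big)\prod_{i=1}^n\cos u_{w_i}\Big].
\]
Taking $b=0$ shows that $\|\Theta(a)\|^2=Z(a)Z(0)$. By Cauchy--Schwarz,
\[
Z(a)^2Z(b)^2\le Z(a+b)\,Z(a-b)\,Z(0)^2 .
\]
Divide by $Z(0)^4$ and let $t\to\infty$. \qed

\end{document}
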